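\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A sharp slab theorem for double-well phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a double-well phase transition on $\SS^1\times M$ whose nodal set misses a thin slab depends only on the $\SS^1$ variable. We determine how thin the slab may be, up to a bounded multiple of the transition width, for every closed connected $M$.
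\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_M)$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $N:=\SS^1\times M$ be its product with the unit circle. A \emph{double-well phase transition} with parameter $\eps>0$ is a critical point $u:N\to[-1,1]$ of
\[ E_\eps(u):=\int_N\big(\tfrac12\eps|\nabla u|^2+\eps^{-1}W(u)\big), \]
with $W$ as in Definition \ref{defi:W}. We call $u$ \emph{one-dimensional} if it depends only on the $\SS^1$ variable.

A separating minimal hypersurface is a limit of nodal sets of phase transitions if it is nondegenerate (Pacard--Ritor\'e \cite{PR}), or if its Jacobi fields come from ambient isometries (Caju--Gaspar \cite{CaG}). Mantoulidis \cite{Man} showed that this can fail for unions of slices $\{\theta\}\times M$. For even $W$ with $W'(y)/y$ increasing on $(0,1)$, he proved that if the nodal sets converge to finitely many slices as $\eps\to0$, then the slices are equally spaced and the signs alternate. His theorem assumes that the limit is a union of slices, and it describes only the limit.

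We classify the solutions themselves, and assume only that the nodal set misses one slab. No bound on the energy or the index is needed, and no curvature condition. Put $\kappa_\pm:=\sqrt{W''(\pm1)}$ and
\[ D_n(\eps):=\begin{cases}2|\log\eps|&\text{if }n=1,2,\\ n|\log\eps|-(n-1)\log|\log\eps|&\text{if }n\ge3.\end{cases} \]

\begin{theo}\label{theo:main}
There are $C,\eps_0>0$, depending only on $M$ and $W$, with the following property. Let $u$ be a double-well phase transition on $N$ with parameter $\eps<\eps_0$. Suppose that, for one choice of sign, $\pm u>0$ on $I\times M$ for an arc $I\subset\SS^1$ with
\[ |I|\ge\frac{\eps}{\kappa_\pm}\big(D_n(\eps)+C\big). \]
Then $u$ is one-dimensional.
\end{theo}

Only the value of $C$ can be improved.

\begin{theo}\label{theo:sharp}
For every $M$, $W$ and choice of sign, there are $C>0$ and double-well phase transitions $u_i$ on $N$, with parameters $\eps_i\to0$, which are not one-dimensional and satisfy $\pm u_i>0$ on $I_i\times M$ for arcs with
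\[ |I_i|\ge\frac{\eps_i}{\kappa_\pm}\big(D_n(\eps_i)-C\big). \]
\end{theo}

\begin{defi}\label{defi:W}
We call $W\in C^\infty(\RR)$ a double-well potential if:
\begin{enumerate}
\item $W\ge0$, and $W$ vanishes exactly at $\pm1$.
\item $W''(\pm1)>0$ and $W''(0)<0$.
\item $yW'(y)<0$ for $0<|y|<1$.
\end{enumerate}
\end{defi}

Every potential allowed in \cite{Man} has these properties, so the following consequence of Theorem \ref{theo:main} contains \cite[Theorem 1.1]{Man}.

\begin{coro}\label{coro}
Let $u_i$ be double-well phase transitions on $N$ with $\eps_i\to0$. Suppose their nodal sets converge in the Hausdorff sense to a nonempty compact set $\Sigma$ that is disjoint from some slice. Then:
\begin{enumerate}
\item[(a)] $\Sigma$ consists of an even number $m$ of slices.
\item[(b)] For large $i$, $u_i$ is the one-dimensional solution with $m$ zeros, which is unique up to rotation. Moreover, $|u_i|\to1$ locally uniformly on $N\setminus\Sigma$.
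\item[(c)] The arcs on which $\pm u_i>0$ alternate, and their lengths tend to $\frac{4\pi}{m}\frac{\kappa_\mp}{\kappa_++\kappa_-}$. If $W$ is even, the zeros of $u_i$ are exactly equally spaced for large $i$.
\end{enumerate}
\end{coro}

These results relate to earlier work as follows.
\begin{enumerate}
\item Following \cite{Man}, Chen--Gaspar \cite{ChG} found connected minimal hypersurfaces that are not limits of phase transitions. Uniqueness of the approximating solutions is known for nondegenerate multiplicity-one limits (Guaraco--Marques--Neves \cite{GMN}) and for certain limits in round spheres (Hiesmayr \cite{Hie}). In Euclidean space, solutions whose nodal set misses a half-space are one-dimensional, by Hamel--Liu--Sicbaldi--Wang--Wei \cite{HLSWW} up to dimension three and by Lee \cite{Lee} in general.
\item The two cases in $D_n$ have a heuristic explanation, which the proofs do not rely on. Layers at distance $\eps D/\kappa_\pm$ attract with strength $e^{-D}$, as in the Toda system of del Pino--Kowalczyk--Wei \cite{dPKW}. This bends the layers once $e^{-D}\approx\eps^2$. For $n\ge3$, the weaker attraction $e^{-D}\approx\eps^n|\log\eps|^{n-1}$ already balances one catenoidal neck of size $\eps|\log\eps|$. Entire solutions with such necks were built by Agudelo--del Pino--Wei \cite{AdPW}.
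\item We use one-dimensional barriers as in \cite{Man}, the Hamiltonian identity of Gui \cite{Gui}, and a version of Struwe's parameter trick \cite{Str}. The appendix proves two further tools. One is a form of Modica's inequality \cite{Mod} that avoids the assumption $\Ric\ge0$ of Ratto--Rigoli \cite{RR}. The other is a Harnack inequality for a single layer, in the spirit of Savin \cite{Sav}.
\end{enumerate}

\section{Three simpler results}

Throughout, $\eps$ is small, $L:=|\log\eps|$, and $c,C>0$ depend only on $M$ and $W$. Replacing $u$ by $-u$ and $W(y)$ by $W(-y)$ exchanges the two signs. We therefore treat the sign $-$ in both theorems, and write $\kappa:=\kappa_-$.

We rescale by $\eps^{-1}$. Let $X:=(M,\eps^{-2}g_M)$, whose volume is $|X|=\eps^{-n}|M|$. A \emph{solution} is a function $u(t,x)\in[-1,1]$ with
\[ \Delta u=u_{tt}+\Delta_Xu=W'(u)\quad\text{on }\TT\times X, \]
where $\TT$ is a circle or an interval. Solutions are assumed to be $C^1$ up to the boundary, and we lift circles to $\RR$ when convenient.

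The function $h:=\sqrt{2W}$ is smooth on $[-1,1]$ and comparable to $1-y^2$. Let $q$ be the heteroclinic solution, so $q'=h(q)$ and $q(0)=0$. For $\pm t\ge0$, both $q'(t)$ and $1\mp q(t)$ are comparable to $e^{-\kappa_\pm|t|}$. Fix $\nu>0$ and $y_0\in(0,1)$ with $W''(y)\ge\nu^2$ for $y_0\le|y|\le1$, and put $G(t):=e^{-\nu|t|}/2\nu$.

The Harnack and Schauder estimates for $1\pm u$ give, at distance at least $1$ from the boundary,
\begin{equation}\label{eq:der}
|\nabla^ju|\le C_j\,h(u),\qquad j\ge1.
\end{equation}
We write
\[ \omega:=\nabla_Xu,\qquad P:=W(u)-\tfrac12u_t^2,\qquad e:=\tfrac12|\nabla u|^2+W(u),\qquad \phi(t):=\int_{\{t\}\times X}|\omega|^2. \]
Then $P_t=u_t\Delta_Xu$ and $\omega_{tt}=W''(u)\omega-\nabla_X\Delta_Xu$. Integration by parts on $X$ shows that
\begin{gather}
H:=\int_{\{t\}\times X}\big(P+\tfrac12|\omega|^2\big)\quad\text{is independent of }t,\label{eq:H}\\
\tfrac12\phi''(t)=\int_{\{t\}\times X}\big(|\omega_t|^2+W''(u)|\omega|^2+(\Delta_Xu)^2\big).\label{eq:phi}
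\end{gather}

Up to translation, the nonconstant periodic one-dimensional solutions form a family $p_a$, $0<a<W(0)$, where $p_a$ has $P\equiv a$ and a minimum at $t=0$. Let $\ell_\pm(a)$ be the length of the nodal intervals on which $\pm p_a>0$. The half-period is $T(a):=\frac12(\ell_+(a)+\ell_-(a))$.

\begin{lemm}[Model solutions]\label{lemm:model}
The functions $\ell_\pm$ are smooth, $\ell_\pm(a)=\kappa_\pm^{-1}\log(1/a)+O(1)$ on $(0,W(0))$, and $\ell_\pm'(a)<0$ for small $a$.
\end{lemm}

\begin{proof}
Smoothness follows from smooth dependence on initial data. Since $W''(0)<0$, the lengths stay bounded as $a\to W(0)$. We have $\frac12\ell_\pm=\int(h^2-2a)^{-1/2}dy$ over $\{0<\pm y<1,\ W(y)>a\}$. Near the well, substitute $z=\sqrt{h^2-2a}$. Up to a function of $a$ that is smooth near $0$, the integral becomes
\[ \int_0^{\sqrt{c-2a}}\Big(\frac1{\kappa_\pm\sqrt{z^2+2a}}+f\big(\sqrt{z^2+2a}\big)\Big)dz \]
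with $f$ smooth. The first term gives $\frac1{2\kappa_\pm}\log(1/a)$ plus a smooth function. The second is bounded and has derivative $O(\log(1/a))$.
\end{proof}

\begin{lemm}[Barriers]\label{lemm:barrier}
If a solution has $\pm u>0$ on $(t_0-d,t_0+d)\times X$, then $h(u(t_0,\cdot))\le Ce^{-\kappa_\pm d}$. For the sign $-$, the same holds if $u<0$ on $[t_0,t_0+d)\times X$ and $u_t(t_0,\cdot)\ge0$.
\end{lemm}

\begin{proof}
Take the sign $-$, $t_0=0$, and $d$ large. By Lemma \ref{lemm:model}, $\ell_-(a)<2d$ for all $a\ge a_0:=Ce^{-2\kappa d}$. For $a$ near $W(0)$ we have $u<p_a$ on $\{|t|\le\frac12\ell_-(a)\}$. Now decrease $a$ to $a_0$. A first contact cannot occur where $p_a=0$, and the strong maximum principle excludes an interior one. In the one-sided case, Hopf's lemma excludes a contact at $t=0$. Thus $u(0,\cdot)<p_{a_0}(0)$, and so $W(u(0,\cdot))\le a_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}, given Theorem \ref{theo:main}]
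For large $i$ the nodal sets miss a fixed slab. So $u_i$ is a rescaled translate of some $p_{a_i}$, and one of $\eps_i\ell_\pm(a_i)$ is bounded below. By Lemma \ref{lemm:model}, $a_i\to0$ and $\eps_i(\kappa_+\ell_+(a_i)-\kappa_-\ell_-(a_i))\to0$. The zeros therefore stay apart, and their number is eventually an even constant $m$. This gives (a) and (c), since $\ell_+=\ell_-$ for even $W$. The equation $m\eps_iT(a_i)=2\pi$ determines $a_i$, and Lemma \ref{lemm:barrier} gives the rest of (b).
\end{proof}

\begin{prop}\label{prop:key}
Let $\TT$ be a circle and let $u$ be a solution with $|u|<1$. Then
\begin{equation}\label{eq:key}
\int_{\TT\times X}(\Delta_Xu)^2\le C\int_{\TT\times X}\big(h(u)|P|+|\omega|^2\big)|\omega|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $z:=G*(|P|+|\Delta_Xu|)$, the convolution being in $t$. Then $-z_{tt}+\nu^2z=|P|+|\Delta_Xu|$. From $u_t^2=h^2-2P$ and $W''=h'^2+hh''$ we get
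\[ (h(u))_{tt}=W''(u)h(u)-2h''(u)P-h'(u)\Delta_Xu. \]
So, with $A:=\sup(2|h''|+|h'|)$, the positive function $\psi:=h(u)+Az$ satisfies
\[ \psi_{tt}-W''(u)\psi\le A(\nu^2-W''(u))z\le Ch(u)^2z\le Ch(u)z\,\psi. \]
Let $\zeta$ be a vector-valued function on a fiber $\TT\times\{x\}$. Expanding $\int_\TT|\zeta_t-\psi_t\zeta/\psi|^2\ge0$ gives
\begin{equation}\label{eq:fiber}
\int_\TT\big(|\zeta_t|^2+W''(u)|\zeta|^2\big)\ge-C\int_\TT h(u)z|\zeta|^2.
\end{equation}
Take $\zeta=\omega$ and integrate \eqref{eq:phi} over $\TT$. This gives $\int(\Delta_Xu)^2\le C\int h(u)z|\omega|^2$. Since $|P_t|\le C|\Delta_Xu|$, we have $z\le C|P|+C\,G*|\Delta_Xu|$. Finally, $\int(G*|\Delta_Xu|)|\omega|^2\le C\|\Delta_Xu\|_2\|\omega\|_4^2$, and the factor $\|\Delta_Xu\|_2$ can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

Suppose the theorem fails. Then there is a sequence of solutions with $\eps\to0$ that are not one-dimensional and are negative on $[-d,d]\times X$, where
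\[ \delta:=e^{-2\kappa d}=\eta\,e^{-D_n(\eps)},\qquad\eta\to0. \]
After shrinking the slabs we may assume $\eta\ge1/L$. We omit the index, and $o(\cdot)$ refers to this sequence. By the strong maximum principle $|u|<1$, so $v:=q^{-1}(u)$ is defined. Note that
\begin{equation}\label{eq:v}
1-v_t^2=2P/h(u)^2.
\end{equation}

Evaluating \eqref{eq:H} at $t=0$ with Lemma \ref{lemm:barrier} and \eqref{eq:der} gives $H\le C\delta|X|$. Lemma \ref{lemm:modica} gives $P\ge-2\eps^{3n}\ge-2\delta$. Hence, for \emph{every} $t$,
\begin{equation}\label{eq:slice}
\int_{\{t\}\times X}\big(|P|+|\omega|^2\big)\le C\cH,\qquad\cH:=\delta|X|.
\end{equation}
We will deduce from \eqref{eq:key} that $\int(\Delta_Xu)^2\le o(1)\int(\Delta_Xu)^2$. Then $u$ is constant on each slice, which is a contradiction. In the rest of this section, norms are taken on slices.

\subsection{The case $n=1$}
Here $\|\omega\|_\infty^2\le|X|\,\|\Delta_Xu\|_2^2$ and $\cH|X|\le C\eta$. So \eqref{eq:key} and \eqref{eq:slice} suffice.

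\subsection{The case $n=2$}
Now $\cH=o(1)$, so \eqref{eq:der} and \eqref{eq:slice} give $|P|+|\omega|=o(1)$ uniformly. In particular, $|u_t|\ge c$ wherever $|u|\le y_0$. The nodal set is nonempty by Lemma \ref{lemm:barrier}, is transverse to the fibers, and misses a slice. It therefore consists of ordered graphs $t=f_j(x)$, with $|\nabla f_j|\le C|\omega|=o(1)$.

Put $\Omega_j:=\{f_j<t<f_{j+1}\}$ and $l_j:=f_{j+1}-f_j$, and let $\kappa_j:=\kappa_\pm$ according to the sign of $u$ on $\Omega_j$. At distance at least $C$ from the graphs, $|u|>y_0$ and so $\Delta(1-|u|)\ge\nu^2(1-|u|)$. By comparison on balls, $h(u)$ decays exponentially away from the graphs. Thus
\begin{equation}\label{eq:gap.energy}
\int_{f_j(x)}^{f_{j+1}(x)}h(u)^2\,dt\le C.
\end{equation}

\emph{Step 1: a pointwise bound for $P$.} Let $\beta_j(x)$ be the $L^2$ norm of $\Delta_Xu(\cdot,x)$ on $J:=(f_j(x),f_{j+1}(x))$. We claim that
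\begin{equation}\label{eq:P.gap}
|P|\le C\big(e^{-\kappa_jl_j}+\beta_j\big)\quad\text{on }\Omega_j.
\end{equation}
We may assume that $l_j(x)$ is large and, by symmetry, that $u<0$ on $J$. Shorten $J$ by $C$ at both ends to get an interval $J'$ on which $u<-y_0$. Let $p$ be a model solution that has $J'$ as a negative nodal interval. Wherever $u>p$ in $J'$, we have $(u-p)_{tt}\ge\nu^2(u-p)-|\Delta_Xu|$. The maximum principle gives $u-p\le G*(1_J|\Delta_Xu|)\le C\beta_j$ on $J'$.

At the midpoint of $J$ it follows that $|P|\le Ch(u)^2\le C(e^{-\kappa_jl_j}+\min\{\beta_j^2,1\})$. By $P_t=u_t\Delta_Xu$, \eqref{eq:der} and \eqref{eq:gap.energy}, $P$ oscillates by at most $C\beta_j$ on $J$. This proves \eqref{eq:P.gap}.

By \eqref{eq:gap.energy}, $\int_{\Omega_j}h(u)^2\beta_j^2\le C\int_{\Omega_j}(\Delta_Xu)^2$. So the contribution of $\beta_j$ to \eqref{eq:key} can be absorbed using Cauchy--Schwarz, and
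\begin{equation}\label{eq:key2}
\int(\Delta_Xu)^2\le C\int(V+|\omega|^2)|\omega|^2,\qquad V:=e^{-\kappa_jl_j}\text{ on }\Omega_j.
\end{equation}

\emph{Step 2: the graphs concentrate.} This is an estimate of Brezis--Merle type \cite{BM}. Since $\Delta\omega=W''(u)\omega+\Ric(\omega)$, the value of $|\omega|^2$ at a point is at most $C$ times its integral over the unit ball about that point. So \eqref{eq:slice} gives $\int_{\{s\le f_j\le s+1\}}|\nabla f_j|^2\le C\cH$ for all $s$.

Let $t_j$ be a median of $f_j$. For integers $i\ge0$, put $A_i:=|\{f_j>t_j+i\}|$ and $F:=\min\{(f_j-t_j-i)_+,1\}$. As $F$ vanishes on at least half of $X$, the scale-invariant Sobolev inequality gives
\[ A_{i+1}\le\|F\|_2^2\le C\|\nabla F\|_1^2\le C\cH A_i. \]
The same applies to $-f_j$, so
\begin{equation}\label{eq:tail}
|\{|f_j-t_j|>i\}|\le(C\cH)^i|X|.
\end{equation}

\emph{Step 3: the medians are far apart.} Let $d_j:=t_{j+1}-t_j$. We claim that $e^{-\kappa_jd_j}\le C\delta$, and may assume $e^{-\kappa_jd_j}\ge\delta$. Let $X'$ be the set on which $f_j$ and $f_{j+1}$ are within $1$ of their medians. It has volume at least $\frac12|X|$. Put $J:=[t_j-2,t_{j+1}+2]$.

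By Lemma \ref{lemm:modica}, $|v_t|\le1+\eps$ as long as $h(u)\ge\eps^2$. Integrating from the two zeros gives $h(u)\ge c\exp(-\kappa_j\dist(t,\{t_j,t_{j+1}\}))$ on $J\times X'$. By \eqref{eq:v} and \eqref{eq:slice},
\[ \int_{J\times X'}|1-v_t^2|\le C\delta|X|e^{\kappa_jd_j}. \]
On each fiber $v_t$ vanishes between the two zeros, and $|v_{tt}|\le C$ by \eqref{eq:der}. So the left side is at least $c|X|$, and the claim follows.

\emph{Step 4: conclusion.} Step 3 and \eqref{eq:tail} give $\int_Xe^{-4\kappa_jl_j}\le C\delta^4|X|$. They also give $\sum_j|\{f_j\le t\le f_{j+1}\}|^{1/2}\le C|X|^{1/2}$ for every $t$. By Cauchy--Schwarz, $\|V\|_2\le C\delta|X|^{1/2}\le C\delta/\eps$ on every slice. The Ladyzhenskaya and Poincar\'e inequalities on $M$ rescale to
\[ \|\omega\|_4^2\le C\|\omega\|_2\|\Delta_Xu\|_2,\qquad\|\omega\|_2\le C\eps^{-1}\|\Delta_Xu\|_2. \]
Therefore $\int_X(V+|\omega|^2)|\omega|^2\le C(\delta\eps^{-2}+\cH)\|\Delta_Xu\|_2^2=o(1)\|\Delta_Xu\|_2^2$. With \eqref{eq:key2}, this settles the case $n=2$.

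\subsection{The case $n\ge3$}
It suffices to prove that
\begin{equation}\label{eq:power}
|P|+|\omega|\le\eps^{c}\quad\text{everywhere.}
\end{equation}
Indeed, since $\cH\le CL^{n-1}$, \eqref{eq:slice} and \eqref{eq:power} give $\||P|+|\omega|^2\|_{n/2}=o(1)$ on every slice. We then conclude by \eqref{eq:key}, H\"older's inequality and the scale-invariant estimate $\|\omega\|_{2n/(n-2)}\le C\|\Delta_Xu\|_2$.

Put $R:=\eta^{1/n}L$. Then $R\to\infty$, $R=o(L)$, and $\alpha:=\cH/R^{n-1}=o(1)$.

\emph{Step 1: there are no necks.} We claim that if $u(t_0,x_0)=0$, then
\begin{equation}\label{eq:noneck}
\fint_XW(u(t',\cdot))\ge c/R\quad\text{for some $t'$ with }|t'-t_0|\le2R.
\end{equation}
The tensor $S:=e\,\mathrm{Id}-\nabla u\otimes\nabla u$ is divergence free. Test it with the radial field on the balls $B_r$ about $(t_0,x_0)$. Using Lemma \ref{lemm:modica}, we get for $1\le r\le R$
\[ \frac{d}{dr}\Big(r^{-n}\int_{B_r}e\Big)\ge r^{-n-1}\int_{B_r}\big(W(u)-\tfrac12|\nabla u|^2-C\eps^2r^2\big)\ge-C\eps. \]
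Since $\int_{B_1}e\ge c$, it follows that $\int_{B_R}e\ge cR^n$.

Next let $\chi(t)$ be a cutoff equal to $1$ for $|t-t_0|\le R$ and to $0$ for $|t-t_0|\ge2R$, with $|\chi'|\le2/R$. Put $\rho:=\dist_X(\cdot,x_0)$ and
\[ \Theta(r):=r^{-n}\int_{\{\rho<r\}}\chi^2e,\qquad R\le r\le r_1, \]
where $r_1=c/\eps$ is half the injectivity radius of $X$. Testing $S$ with $\chi^2\rho\nabla\rho$ on $\{\rho<r\}$ gives
\[ \Theta'\ge-C\eps^2r\Theta-Cr^{-n-1}\int\chi^2|\omega|^2-Cr^{-n}\int_{\{\rho<r\}}\chi|\chi'||u_t||\omega|. \]
By \eqref{eq:slice}, the integral of $|\omega|^2$ over $\{|t-t_0|\le2R\}$ is at most $C\alpha R^n$. The last two terms are thus bounded by $C\alpha R^nr^{-n-1}$ and $CR^{n/2-1}r^{-n/2}\sqrt{\alpha\Theta}$. Hence
\[ (\Theta+\alpha)'\ge-C\big(\eps^2r+R^{n/2-1}r^{-n/2}\big)(\Theta+\alpha). \]
Because $n\ge3$, the coefficient has bounded integral over $[R,r_1]$. As $\Theta(R)\ge c$ and $\alpha=o(1)$, we get $\Theta(r_1)\ge c$, and so $\int\chi^2e\ge c|X|$. Now $e=2W(u)-P+\frac12|\omega|^2$ and \eqref{eq:slice} give \eqref{eq:noneck}.

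\emph{Step 2: typical fibers.} Fix a zero $(t_0,x_0)$. Let $J:=[t_0-L^2,t_0+L^2]$ and $\bar u(t):=\fint_Xu(t,\cdot)$. By \eqref{eq:slice} and the Poincar\'e inequality,
\[ \fint_X\int_J|P|\le\eps^{3-o(1)},\qquad\fint_X\int_J|u-\bar u|^2\le\eps^{1-o(1)}. \]
Apply Chebyshev's inequality in $x$, and interpolate in $t$ with \eqref{eq:der} for a large fixed $j$. This gives a set $X'$ with $|X'|\ge\frac12|X|$ such that
\[ |P|\le\eps^{2.99}\quad\text{and}\quad|u-\bar u|\le\eps^{1/3}\quad\text{on }J\times X'. \]
On these fibers, \eqref{eq:v} gives $|1-v_t^2|\le2\eps^{0.19}$ whenever $v$ lies in the interval $\{q'\ge\eps^{7/5}\}$, whose endpoints are $\pm\frac{7L}{5\kappa_\pm}+O(1)$. So $v$ crosses this whole interval monotonically each time it enters. During a crossing, $v$ is within $\eps^{1/6}$ of an affine function of slope $\pm1$. In particular, nodal intervals of such a fiber in $J$ on which $\pm u>0$ have length at least $\frac{14L}{5\kappa_\pm}-C$.

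Fix $x_1\in X'$. If $t'$ is as in \eqref{eq:noneck} for a zero of $u$ with height in the middle half of $J$, then $W(u(t',x_1))\ge c/R$, by the Poincar\'e inequality and the bound on $u-\bar u$. So $u(\cdot,x_1)$ vanishes within $C\log R$ of $t'$. Thus every such height is within $3R$ of a zero of $u(\cdot,x_1)$.

After translating and reflecting $t$, we may assume $u(0,x_1)=0$, $u_t(0,x_1)>0$ and $|t_0|\le3R$. Then, for both signs,
\begin{equation}\label{eq:two.slabs}
\pm u>0\quad\text{on }\Big\{3R<\pm t<\frac{14L}{5\kappa_\pm}-4R\Big\}\times X.
\end{equation}

\emph{Step 3: the layer is flat.} Let $\tau:=\eps^{6/5}$ and $[t_-,t_+]:=\{q'\ge\tau\}$, so that $t_\pm=\pm\frac{6L}{5\kappa_\pm}+O(1)$. Consider $\tilde u(t,x):=u(t-\eps^{1/7},x)$. By \eqref{eq:two.slabs} and Lemma \ref{lemm:barrier}, $\tilde u(t_-,\cdot)\le q(t_-+CR)$ on $X$. By Step 2, $\tilde u(t_-,\cdot)\le q(t_-)$ on $X'$.

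Lemma \ref{lemm:modica} allows us to apply Lemma \ref{lemm:harnack} with $\theta=\eps$. It gives $\tilde u\le q+e^{CR}\eps^{1/5}$ on $[t_-,t_+]\times X$. The same argument applies to $-u(-t,x)$ with the potential $W(-y)$. Since $e^{CR}=\eps^{-o(1)}$,
\[ |u-q|\le\eps^{1/8}\quad\text{on }[t_-+1,t_+-1]\times X. \]
Elliptic estimates now give \eqref{eq:power} on all slices within distance $cL$ of a zero of $u$. On the other slices it follows from Lemma \ref{lemm:barrier} and \eqref{eq:der}. This proves Theorem \ref{theo:main}.\qed

\section{Proof of Theorem \ref{theo:sharp}}

For each large integer $k$ we find a Neumann solution on $\Omega:=[0,\pi/k]\times M$, and extend it to $N$ by even reflections. We identify functions on $\Omega$ with their rescalings on $[0,T]\times X$, where $T=\pi/(k\eps)$.

Change $W$ outside $[-1,1]$ so that $yW'(y)>0$ there and $W(y)=y^2$ for large $|y|$. Then $E_\eps$ is $C^2$ on $H^1(\Omega)$ and satisfies the Palais--Smale condition. Its critical points take values in $[-1,1]$.

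\begin{lemm}\label{lemm:spectrum}
For small $a$, the first two Neumann eigenvalues of $-\partial_t^2+W''(p_a)$ on $[0,T(a)]$ satisfy $-Ca\le\mu_1\le-ca$ and $\mu_2>0$.
\end{lemm}

\begin{proof}
Write $p=p_a$ and $T=T(a)$. The lower bound for $\mu_1$ is \eqref{eq:fiber}. On the test function $p'+b\sqrt a\,(1-t)_+$, the quadratic form is at most $-2b\sqrt a\,p''(0)+Cb^2a$. Since $p''(0)\ge c\sqrt a$ and $\int p'^2\le C$, a small fixed $b$ gives $\mu_1\le-ca$.

Let $\zeta$ be the derivative of $p_a$ with respect to $p_a(0)$. It solves the linearized equation with $\zeta(0)=1$ and $\zeta'(0)=0$. By Sturm's separation theorem applied with $p'$, it has exactly one zero in $(0,T)$, and $\zeta(T)<0$. Differentiating $p_a'(T(a))=0$, and using $T'(a)<0$ and $p''(T)<0$, gives $\zeta'(T)<0$. Sturm's oscillation theorem then gives $\mu_2>0$.
\end{proof}

After rescaling, the Hessian of $E_\eps$ at $p_a$ has eigenvalues $\mu_i+\eps^2\lambda_j$, where $0=\lambda_0<\lambda_1\le\cdots$ is the spectrum of $M$.

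\subsection{The case $n\le2$}
For $\eps(a):=\pi/(kT(a))$, the function $p_a$ is a critical point on $\Omega$. The ratio $a/\eps(a)^2$ tends to $0$ as $a\to0$, and is at least $ck^2$ at a small fixed value of $a$. By Lemma \ref{lemm:spectrum}, there is an interval $[a_1,a_2]$ of small values on which $a\le C\eps(a)^2$, such that $p_{a_1}$ is nondegenerate of index $1$ and $p_{a_2}$ has index at least $2$.

We use three facts about the critical groups of isolated critical points \cite[Chapter I, \S\S4--5]{Cha}. They are constant along a continuous family of uniformly isolated critical points. The first group is nonzero at a nondegenerate point of index $1$. The groups vanish in degrees below the index.

So the $p_a$ are not uniformly isolated. That is, there are critical points $u\ne p_a$ of $E_{\eps(a)}$, with $a\in[a_1,a_2]$, for which $u-p_a$ is arbitrarily small in $H^1$, and hence in $C^1$. They are not one-dimensional, because $\mu_1<0<\mu_2$ makes the $p_a$ uniformly isolated among one-dimensional solutions. After reflection, they are negative on a slab of rescaled width
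\[ \ell_-(a)-1\ge\kappa^{-1}(2L-C). \]
Finally, $\eps(a)\le C/k\to0$.

\subsection{The case $n\ge3$}
We use a two-parameter min-max argument, with a boundary penalty that keeps the interface away from $t=0$. We then show that the penalty vanishes on the critical point.

Fix a large $\Lambda=\Lambda(n,W)$, and define $\eps_k\to0$ by $\Lambda\eps_k|\log\eps_k|=\pi/k$. For $\eps\in[\eps_k,\frac76\eps_k]$ we have $\frac12\Lambda L\le T\le2\Lambda L$. Put
\[ \tau=\tau(\eps):=\eps_k^{7\eps_k/(5\eps)}\in[\eps_k^{7/5},\eps_k^{6/5}],\qquad K:=2\sup_{|y|<1}\frac{h(y)}{1+y},\qquad\gamma(y):=K(1+y-\tau)_+, \]
\[ \cJ_\eps(u):=E_\eps(u)+\frac K2\int_{\{0\}\times M}(1+u-\tau)_+^2. \]
This functional is $C^1$ on $H^1(\Omega)$ and satisfies the Palais--Smale condition. Its critical points take values in $[-1,1]$. After rescaling, they are solutions of class $C^{1,1/2}$ up to the boundary, with
\[ u_t=\gamma(u)\text{ at }t=0,\qquad u_t=0\text{ at }t=T. \]
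Below, $o(\cdot)$ refers to $k\to\infty$.

\emph{Step 1: the min-max value.} Let $p:=p_a$, where $T(a)=T$. For large $\Lambda$ we have $a\le\eps^{2n+1}$. Extend $p|_{[0,T]}$ by constants to a function $\bar p$ on $\RR$, and define $s_0$ by $\bar p(s_0)=-1+\tau$. The one-dimensional energy of $\bar p(\cdot+s)$ on $[0,T]$ is
\[ \mathcal E(s)=aT+\int_{\bar p(s)}^{\bar p(T+s)}\sqrt{2(W-a)}. \]
So $\mathcal E$ has a strict maximum at $0$, and $\mathcal E(s_0)\le\mathcal E(0)-c\tau^2$. Also $|\mathcal E(0)-\sigma|\le\eps^n$, where $\sigma:=\int_{-1}^1h$.

Fix $x_0\in X$, and let $B_r$ denote the ball in $X$ about $x_0$. Consider the family
\[ U_{s,r}(t,x):=\bar p\big(t+s-(r-\dist_X(x,x_0))_+\big),\qquad(s,r)\in Q:=[-T,s_0]\times[0,\operatorname{diam}X+2T]. \]
The penalty vanishes on it. Each fiber has energy at most $C$. The fibers over $B_{r-2T}$ have energy $aT$, and those outside $B_r$ have energy $\mathcal E(s)$. By Bishop--Gromov, $|B_r\setminus B_{r-2T}|\le C(T/r)|B_r|$ for $r\ge4T$. Treating $r\le CT$ and $r\ge CT$ separately, we get
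\begin{equation}\label{eq:family}
\eps^{-n}\cJ_\eps(U_{s,r})\le\max\{\mathcal E(s),\tfrac12\sigma\}|X|+CL^n.
\end{equation}
Because $n\ge3$, we have $L^n=o(\tau^2|X|)$. So $\cJ_\eps(U)<\cJ_\eps(p)$ on the edge $s=s_0$. The same holds on the edge $r=0$, except at $U_{0,0}=p$. It also holds on the other two edges, where $U\equiv p(0)$. Let $\cc(\eps)$ be the infimum of $\max_Q\cJ_\eps$ over all continuous maps $Q\to H^1(\Omega)$ that agree with $U$ on $\partial Q$. We call such maps fillings.

Let $\varphi>0$ be the eigenfunction for $\mu_1$. Since $a=o(\eps^2)$, the Hessian of $E_\eps$ at $p$ is positive definite on the $L^2$-orthogonal complement of $\varphi$. So for small $\varrho>0$ we have $\cJ_\eps\ge\cJ_\eps(p)$ on
\[ \mathcal B:=\Big\{u:\int(u-p)\varphi=0,\ \|u-p\|_{H^1}\le\varrho\Big\}, \]
and the infimum over the boundary sphere of $\mathcal B$ is strictly larger.

The loop $U|_{\partial Q}$ meets $\mathcal B$ only at $(0,0)$, where $\int(U_{s,0}-p)\varphi$ changes sign. Its image under $u\mapsto(\int(u-p)\varphi,\|u-p\|_{H^1}-\varrho)$ therefore winds once around the origin. So every filling meets the boundary sphere. Together with \eqref{eq:family}, this gives
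\begin{equation}\label{eq:level}
\cc(\eps)>\cJ_\eps(p)=\max_{\partial Q}\cJ_\eps(U),\qquad\big|\cc(\eps)-\sigma|M|\big|\le C\eps^nL^n.
\end{equation}

\emph{Step 2: the choice of $\eps$.} For fixed $k$ we have $|\partial_\eps\cJ_\eps|\le C_k(1+\cJ_\eps)$, and the boundary loop depends continuously on $\eps$. By the strict inequality in \eqref{eq:level}, nearby values of $\cc$ can be computed with one fixed loop. So $\cc$ is locally Lipschitz. By \eqref{eq:level}, it has a point of differentiability $\eps\in(\eps_k,\frac76\eps_k)$ with $-\eps\cc'(\eps)\le C\eps^nL^n$. Fix this $\eps$.

We claim that some critical point $u$ at level $\cc(\eps)$ has $\partial_\eps\cJ_\eps(u)\ge\cc'(\eps)$. Suppose not. The critical set at this level is compact, possibly empty. So for some $\alpha>0$ we have $\partial_\eps\cJ\le\cc'(\eps)-\alpha$ on a neighborhood $\mathcal N$ of it, for all parameters near $\eps$. For small $b>0$, take a filling on which $\cJ_{\eps-b}\le\cc(\eps-b)+b^2$. On this filling $\cJ_\eps\le\cc(\eps)+C_kb$, and $\cJ_\eps\le\cc(\eps)-\frac12\alpha b$ at the points that lie in $\mathcal N$.

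The deformation lemma \cite[Theorem A.4]{Rab} gives $\eta>0$ and a continuous map, both independent of $b$, such that the map does not increase $\cJ_\eps$, fixes the loop, and sends $\{\cJ_\eps\le\cc(\eps)+\eta\}\setminus\mathcal N$ into $\{\cJ_\eps\le\cc(\eps)-\eta\}$. For small $b$, the deformed filling lies strictly below $\cc(\eps)$. This is impossible, so the claim holds.

Since $\eps\tau'=\tau|\log\tau|$, the critical point $u$ satisfies, after rescaling,
\begin{equation}\label{eq:entropy}
\int_{[0,T]\times X}\big(W(u)-\tfrac12|\nabla u|^2\big)+\tau|\log\tau|\int_{\{0\}\times X}\gamma(u)\le CL^n.
\end{equation}
Put $\tau_1:=\max_X(1+u(0,\cdot))$. The next three steps show that
\begin{equation}\label{eq:goal}
\tau_1^2\le C\eps^nL^{n-1}.
\end{equation}
In proving this we may assume $\tau_1\ge\eps^n$.

\emph{Step 3: a gradient bound.} By the strong maximum principle and the boundary conditions, $\max u<1$. Slide a translate of $q$ from above until it touches $u$. Since $q'>0=u_t$ at $t=T$, the contact is not at $t=T$ and, by the strong maximum principle, not in the interior. So it is at $t=0$, at the value $-1+\tau_1$. Hence
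\begin{equation}\label{eq:slide}
1+u\le C\tau_1e^{\kappa t},\qquad\gamma(-1+\tau_1)\le h(-1+\tau_1).
\end{equation}
The second inequality gives $\tau_1\le2\tau$. As $\gamma(y)/(1+y)$ is nondecreasing, it also gives $0\le u_t\le h(u)+C\tau_1^2$ at $t=0$.

We claim that $|\omega|=o(\tau_1)$ at $t=0$. Around any sequence of points of $\{0\}\times X$, the functions $(1+u)/\tau_1$ subconverge in $C^1_{\rm loc}([0,\infty)\times\RR^n)$. The limit $w$ satisfies
\[ \Delta w=\kappa^2w,\qquad0\le w\le Ce^{\kappa t},\qquad w_t=K(w-w_0)_+\text{ at }t=0, \]
for a constant $w_0$. Limits of translates of $e^{-\kappa t}w$ with $t\to\infty$ are bounded entire solutions of $\Delta f+2\kappa f_t=0$. They are constant, since the symbol of this operator vanishes only at the origin.

So, for fixed $y\in\RR^n$, the function $z:=|w(t,x+y)-w(t,x)|$ is $o(e^{\kappa t})$ as $t\to\infty$, uniformly in $x$. Since the boundary nonlinearity is nondecreasing, the even extension of $z$ is a subsolution of $\Delta z=\kappa^2z$. Comparison with multiples of $\cosh\kappa t$ on wide strips gives $z=0$. Thus $w$ is independent of $x$, which proves the claim.

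We now have $|\nabla u|^2\le2W(u)+o(\tau_1^2)$ at $t=0$. Reflect across $t=T$ and apply Lemma \ref{lemm:modica} to get
\begin{equation}\label{eq:modica.pen}
u_t^2+(1-\eps)|\omega|^2\le2W(u)+o(\tau_1^2)\quad\text{everywhere.}
\end{equation}

\emph{Step 4: the boundary values are comparable to $\tau_1$.} Let $b>0$ be a small constant, and suppose that $1+u(0,\cdot)\le b\tau_1$ on at least half of $X$. Apply Lemma \ref{lemm:harnack} to $u(t-t_-,x)$, with $h(-1+b\tau_1)$ in place of $\tau$, with $R=R(b)$, and with $\theta=o(1)$. This is allowed by \eqref{eq:modica.pen}, and because $t_+-t_-\le T$ for large $\Lambda$.

As $\tau_1=o(\eps)$, we get $u(t,\cdot)\le q(t+t_-)+o(1)$. So $u<0$ for $t\le|t_-|-1$. The one-sided case of Lemma \ref{lemm:barrier} gives $\tau_1\le Ce^{-\kappa|t_-|}\le Cb\tau_1$, with $C$ independent of $b$. This is false for small $b$. Hence
\begin{equation}\label{eq:comparable}
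\int_{\{0\}\times X}W(u)\ge c\tau_1^2|X|.
\end{equation}

\emph{Step 5: proof of \eqref{eq:goal}.} Evaluating \eqref{eq:H} at $t=0$ gives $H\le C\tau_1^2|X|$. Then \eqref{eq:modica.pen} gives, for all $t$, both $\phi(t)\le C\tau_1^2|X|$ and
\[ \int_{\{t\}\times X}\big(W(u)-\tfrac12|\nabla u|^2\big)=H-\phi(t)\ge-o(\tau_1^2)|X|. \]
By \eqref{eq:slide} and \eqref{eq:phi}, $\phi''\ge\nu^2\phi$ on $(0,cL)$. So $\phi=o(\tau_1^2)|X|$ on the middle third of this interval. Insert these bounds in \eqref{eq:entropy} and divide by $L$. This gives
\[ H_++\tau\int_{\{0\}\times X}\gamma(u)\le CL^{n-1}+o(\tau_1^2)|X|. \]
Since $\gamma(u)\le K\tau$ at $t=0$, \eqref{eq:comparable} and \eqref{eq:H} now give
\[ c\tau_1^2|X|\le H+\tfrac12\int_{\{0\}\times X}\gamma(u)^2\le CL^{n-1}+o(\tau_1^2)|X|. \]
This proves \eqref{eq:goal}.

\emph{Step 6: conclusion.} By \eqref{eq:goal}, $\tau_1<\tau$. So $u$ is a Neumann solution and extends to $N$. Lemma \ref{lemm:modica} gives $u_t^2\le2W(u)+4\eps^{3n}$. Integrating this from $t=0$ and using \eqref{eq:goal}, we find that
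\[ u<0\quad\text{for }|t|\le\frac1{2\kappa}\big(D_n(\eps)-C\big). \]
Suppose $u$ were one-dimensional. It is not the constant $-1$, so $u=p_{a'}$ with $a'=o(1)$ and $T=jT(a')$ for an integer $j$. Each half-period has energy at least $\sigma-o(1)$, so \eqref{eq:level} forces $j=1$. Then $u=p$ by Lemma \ref{lemm:model}, which contradicts $\cc(\eps)>\cJ_\eps(p)$. This proves Theorem \ref{theo:sharp}.\qed

\appendix

\section{The main tools}

In the first lemma, curvature costs only a small multiple of $|\omega|^2$ and a negligible constant. An additive error of order $\eps^2$ would be too large for \eqref{eq:slice}.

\begin{lemm}\label{lemm:modica}
Let $\eps$ be small and $\eps^{3n}\le\mu\le\eps$. Let $u$ be a solution on $\TT\times X$, where $\TT$ is a circle or a compact interval. In the second case, assume $|\nabla u|^2\le2W(u)+\mu$ on the boundary. Then
\[ u_t^2+(1-\eps)|\omega|^2\le2W(u)+4\mu\quad\text{on }\TT\times X. \]
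\end{lemm}

\begin{proof}
For $s\ge\mu$, put $F(y):=W(y)+s(2-y^2)$ and $f:=\sqrt{2F}$ on $[-1,1]$. Note that $yF'(y)\le0$. For a smooth function $\beta\ge0$ on $[-1,1]$, let
\[ \xi:=e^{-\beta(u)}\omega,\qquad Y:=u_t\partial_t+\xi,\qquad\mathcal Q:=\tfrac12|Y|^2-F(u). \]
Then $\mathcal Q<0$ on the boundary. We have $\Delta u_t=W''u_t$ and $\Delta\omega=W''\omega+\Ric(\omega)$, with $|\Ric|\le C\eps^2$. Hence
\[ \Delta\xi=W''\xi+\Ric(\xi)-2\beta'\nabla_{\nabla u}\xi-\big((\beta'^2+\beta'')|\nabla u|^2+\beta'W'\big)\xi. \]

Suppose $\max\mathcal Q=0$. At a maximum point, $|Y|=f$ and $\nabla Y=F'f^{-2}\,du\otimes Y+S$, where $S$ takes values in $Y^\perp$. Therefore
\begin{gather*}
|\nabla Y|^2=F'^2f^{-2}|\nabla u|^2+|S|^2,\\
-2\beta'\langle\nabla_{\nabla u}\xi,\xi\rangle\ge-\big(2\beta'F'f^{-2}+\beta'^2\big)|\nabla u|^2|\xi|^2-|S|^2.
\end{gather*}
Also $|\nabla u|^2=f^2+(e^{2\beta}-1)|\xi|^2$ and $F'^2f^{-2}-F''=-ff''$. Substituting in $\Delta\mathcal Q=|\nabla Y|^2+\langle\Delta Y,Y\rangle-F''|\nabla u|^2-F'W'$ gives
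\begin{equation}\label{eq:max}
0\ge\Delta\mathcal Q\ge F'(F'-W')+(W''-F'')f^2+\mathcal A|\xi|^2\ge2sf^2+\mathcal A|\xi|^2,
\end{equation}
where
\[ \mathcal A:=-C\eps^2-(e^{2\beta}-1)ff''-\big(2ff'\beta'+2f^2\beta'^2+f^2\beta''\big)\frac{|\nabla u|^2}{f^2}-\beta'W'. \]

First take $\beta=0$. Since $|\xi|\le f$, \eqref{eq:max} is impossible for $s\ge\eps$. Decreasing $s$ from a large value, we obtain $|\nabla u|^2<2F(u)$ for $s=\eps$.

Now let $\mu\le s\le\eps$ and $\alpha:=\eps^{3/2}$. Let $V$ be the primitive of $1/f$ with $\int_{-1}^1Vf=0$, and choose
\[ \beta(y):=\frac{\alpha}{f(y)^2}\int_y^1Vf=-\frac{\alpha}{f(y)^2}\int_{-1}^yVf. \]
As $V$ is increasing, $\beta\ge0$. We have $f\beta'+2f'\beta=-\alpha V$, and so
\begin{equation}\label{eq:beta}
f^2\beta''+3ff'\beta'+2ff''\beta=-\alpha.
\end{equation}
Since $f\ge c(1-|y|+\sqrt s)$, we have $|V|\le CL$ and $|f'|+|ff''|\le C$. The function $f$ decreases away from $0$, so the two formulas for $\beta$ give $\beta\le C\alpha L$. It follows that $|f\beta'|+|f^2\beta''|\le C\alpha L$.

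Finally, $W'=ff'+2sy$, $s\le\sqrt\eps f$, and $|\nabla u|^2/f^2=1+O(\beta)$ at the maximum point. By \eqref{eq:beta},
\[ \mathcal A\ge\alpha-C\eps^2-C\alpha^2L^2-C\sqrt\eps\,\alpha L>0. \]
So \eqref{eq:max} is again impossible. The function $\mathcal Q$ depends continuously on $s$ and is negative for $s=\eps$. It is therefore negative for $s=\mu$. Since $e^{-2\beta}\ge1-\eps$, the lemma follows.
\end{proof}

The second lemma turns a bound on half of the fibers into a bound on all of them.

\begin{lemm}\label{lemm:harnack}
Let $\eps$ be small, $0<\tau\le\eps$, $0<\theta\le1$ and $R\ge1$. Put $I=[t_-,t_+]:=\{q'\ge\tau\}$. Let $u$ be a solution on $I\times X$ with $u_t^2\le2W(u)+\theta\tau^2$. Suppose that $u(t_-,\cdot)\le q(t_-+R)$ on $X$, and that $u(t_-,\cdot)\le q(t_-)$ on a set of volume at least $\frac12|X|$. Then
\[ u\le q+C\theta+e^{CR}\tau/\eps\quad\text{on }I\times X. \]
\end{lemm}

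\begin{proof}
Let $\Psi$ be a primitive of $(2W+\theta\tau^2)^{-1/2}$. Then $\Psi(u)$ and $\Psi(q)$ are $1$-Lipschitz in $t$. Since $\int_I\tau^2/q'^2\le C$, there is $C_*=C_*(W)$ with
\begin{equation}\label{eq:Psi}
\Psi(q(r))-\Psi(q(t_-))\ge r-t_--C_*\theta\quad\text{for }r\in I.
\end{equation}
Put $A:=\sup|h'|$, so that $|q''|\le Aq'$. Let $b:=e^{C_1R}$ with $C_1$ large. We may assume $b^4\tau\le1$, since otherwise the conclusion is trivial. For $t\in I$ and $0\le s\le R+C_*+1$, define
\[ \Phi_s(t):=q(t+s)+\frac{b\tau^2}{q'(t)}+b^3\tau^2. \]
The last two terms sum to at most $2b\tau$. We have $\Phi_s(t_-)>q(t_-+R)$. We also have $\Phi_s(t)>1$ if $t+s\ge t_+$, because then $1-q(t+s)\le C\tau$ and $q'(t)\le e^{As}\tau$. So $u\ge\Phi_s$ is possible only where $t_-<t\le t+s<t_+$.

If $u(t_-,x)\le q(t_-+s')$ with $s'\ge0$, and $u(t,x)\ge\Phi_s(t)$ for some $t$, then \eqref{eq:Psi} and the Lipschitz bounds give $s\le s'+C_*\theta$. Hence the continuous function
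\[ Z(x):=\min\{s\ge0:u(\cdot,x)\le\Phi_s\text{ on }I\} \]
satisfies $Z\le R+C_*$ on $X$, and $Z\le C_*\theta$ on at least half of $X$.

Next we claim that, wherever $\Phi_s\le1$,
\begin{equation}\label{eq:super}
\Phi_s''-W'(\Phi_s)\le Cb^3\tau^2q'(t+s).
\end{equation}
We have $(1/q')''=W''(q)/q'-2h''(q)$. So for some $y\in[q(t+s),\Phi_s(t)]$,
\[ \Phi_s''-W'(\Phi_s)=b\tau^2\Big(\frac{W''(q(t))-W''(y)}{q'(t)}-2h''(q(t))-b^2W''(y)\Big). \]
Since $|y-q(t)|\le Cbq'(t)$, the bracket is at most $Cb-b^2W''(y)$. This is negative if $|y|\ge y_0$. If $|y|<y_0$, then $q'(t+s)\ge c$. Both cases give \eqref{eq:super}.

Suppose a smooth function $\zeta$ touches $Z$ from above at $x_0$, and $Z(x_0)>0$. Then $\Phi_{\zeta(x)}(t)-u(t,x)$ has an interior local minimum $0$ at some point $(t,x_0)$. Its Laplacian there is nonnegative, so \eqref{eq:super} gives
\[ \Delta_X\zeta+A|\nabla\zeta|^2\ge-Cb^3\tau^2\quad\text{at }x_0. \]
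If $Z(x_0)=0$, then $\zeta$ has a local minimum at $x_0$ and the same inequality holds. Thus $\Delta_Xe^{AZ}\ge-b^4\tau^2$ in the viscosity sense, and hence in the sense of distributions.

Green's representation formula on $M$, rescaled to $X$, now gives
\[ \max e^{AZ}\le\fint_Xe^{AZ}+Cb^4\tau^2\eps^{-2}\le\tfrac12\max e^{AZ}+\tfrac12e^{AC_*\theta}+Cb^4\tau^2\eps^{-2}. \]
So $\max Z\le C_*\theta+Cb^4\tau^2\eps^{-2}$. The lemma follows from $u\le\Phi_{\max Z}$ and $\tau\le\eps$.
\end{proof}

\end{document}
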